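\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\newcommand{\Veff}{V^{\mathrm{eff}}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of relaxation for a network of oscillators
coupled to thermostats of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dymov proved that a finite network of anharmonic oscillators, controlled by the
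vertices at which it is coupled to Lagrangian thermostats of finite energy,
comes to rest and approaches the critical set of an effective potential.
We give a short self-contained proof of this theorem, under weaker assumptions
on the coupling. The thermostats are handled by one integral identity, used
twice, and the Riemann--Lebesgue lemma. The network is handled by passing to a
limit trajectory. As a supplement we show that, when the critical points are
isolated, the energy of each thermostat converges, as Dymov conjectured for
chains.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the long-time motion of finitely many oscillators placed at
the vertices of a graph, some of which interact with thermostats. A thermostat
is a continuum of harmonic oscillators, and the basic example is a chain with a
thermostat at one or both ends. For Gibbs distributed thermostats, whose energy
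is infinite, Eckmann, Pillet and Rey-Bellet \cite{EPRB} proved that such a chain
converges to a stationary measure. If the energy is finite, the behaviour is
different. Dymov \cite{Dym} proved that the coordinates $q(t)$ of the
oscillators then satisfy
\begin{equation}\label{intro}
\dot q(t)\to0,\qquad \dist\big(q(t),\NN\big)\to 0
\qquad\text{as } t\to\pm\infty,
\end{equation}
where $\NN$ is the critical set of an effective potential, and that the higher
derivatives of $q$ decay too. His condition on the graph is the controllability
condition that also appears in \cite{CEHRB}.

The convergence \eqref{intro} was obtained earlier by Treschev \cite{Tr} for one
oscillator, by Dymov \cite{Dym12} for harmonic systems, and by Saulin \cite{Sau}
for systems with at least as many thermostats as oscillators. Related results
for other composite Hamiltonian systems can be found in \cite{Din,KSK,KKS}.
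The only proof for networks known to us is that of \cite{Dym}. It rests on
Treschev's theory of singular supports for Fourier transforms of bounded
functions, and on a representation of the force exerted by a thermostat through
a principal value integral. It imports several lemmas from \cite{Tr} and the
existence theorem from \cite{Sau}.

Our purpose is to prove the full theorem, including existence of the solution,
without this apparatus. The argument occupies Sections~\ref{sec:prel}
and~\ref{sec:proof}. It uses only textbook facts, chiefly weak compactness in
$L^2$, the Riemann--Lebesgue lemma and the Arzel\`a--Ascoli theorem. It needs
no continuity of the coupling functions.

Most of the ingredients have a history. The principle that finite energy rules
out resonance is Treschev's, as are the use of rotating variables and the
completion of the square in the energy \cite{Tr}. The first conclusion of our
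main lemma is in substance contained in \cite{Tr}, and is close to Staffans'
Tauberian theorems for positive definite forms \cite{St}. We prove it by
Ingham's device of mollifying and applying the Riemann--Lebesgue lemma
\cite{In}; see \cite{CS} for versions with a singularity at zero. The passage to
limit trajectories is the familiar argument behind LaSalle's invariance
principle, and is used for a particle coupled to a wave field in \cite{KKS}.
The order in which the vertices are treated is that of \cite{Dym}. What we add
is the observation that, in suitable variables, a single identity both stops the
coupled oscillators and shows that the thermostats relax weakly. The force then
never has to be computed.

Section~\ref{sec:setup} contains the model, the results and an outline.
Section~\ref{sec:prel} introduces the variables and proves the main lemma, and
Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:energy}, on the
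energies of the thermostats, is a supplement on which the theorem does not
depend.

\section{Setup and results}\label{sec:setup}

\subsection{Setup}

Let $\GG$ be the vertex set of a finite undirected graph, with adjacency written
$i\sim j$, and let $\La\subset\GG$ be the set of vertices that carry a
thermostat. The unknowns are the real coordinates $q_j(t)$, $j\in\GG$, and
$\xi_m(\nu,t)$, $m\in\La$, where $\nu\in\R$ is a frequency. They obey
\begin{align}
\ddot q_j&=-U_j'(q_j)+\sum_{i\sim j}V_{ij}'(q_i-q_j)
 +\delta_{j\La}\int\ka_j\xi_j\,d\nu, \label{eq1}\\
\ddot\xi_m&=-\nu^2\xi_m+\ka_m(\nu)\,q_m. \label{eq2}
\end{align}
Here $V_{ij}(x)=V_{ji}(-x)$, the functions $\ka_m$ are real, and
$\delta_{j\La}$ is $1$ for $j\in\La$ and $0$ otherwise. A solution is $C^2$ in
$t$ for each $\nu$, and its data $(q,\xi,\dot q,\dot\xi)$ at $t=0$ are
prescribed. Integrals without limits are over $\R$, and $\|\cdot\|$ is the norm
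of the complex space $L^2=L^2(\R)$. Put
\[
g_m:=\frac{\ka_m}{\nu},\qquad K_m:=\|g_m\|^2,\qquad
\EE_m:=\frac12\int\big(\dot\xi_m^2+\nu^2\xi_m^2\big)\,d\nu .
\]
Thus $\EE_m$ is the energy of the $m$-th thermostat. The \emph{effective
potential} is
\[
\Veff(q):=\sum_{j\in\GG}U_j(q_j)
+\frac12\sum_{i,j:\,i\sim j}V_{ij}(q_i-q_j)
-\frac12\sum_{m\in\La}K_mq_m^2 .
\]

\subsection{Assumptions}

Set $\La_0:=\La$. Obtain $\La_{s+1}$ from $\La_s$ by adding every vertex which,
for some $k\in\La_s$, is the only neighbour of $k$ outside $\La_s$.

\begin{description}
\item[A1] \emph{The potentials $U_j,V_{ij}$ are smooth, and no $V_{ij}'$ is
constant on an interval of positive length.}
\item[A2] \emph{There is an integer $r\ge0$ such that $\nu^l\ka_m\in L^2$ for
$-1\le l\le r$ and all $m\in\La$. Moreover,
$1/\ka_m\in L^2_{\mathrm{loc}}(\R\setminus\{0\})$.}
\item[A3] \emph{$\Veff(q)\to+\infty$ as $|q|\to\infty$.}
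\item[A4] \emph{$\EE_m(0)<\infty$ for all $m\in\La$.}
\item[A5] \emph{$\La_s=\GG$ for some $s$.}
\end{description}

\begin{rem}\label{rem:A2}
Assumptions A4 and A5 are those of \cite{Dym}, while A1 and A2 are weaker.
In \cite{Dym} the zeros of $V_{ij}''$ are isolated, which gives A1. Also,
$\ka_m$ is there a $C^2$ function that vanishes exactly at $\nu=0$ and
satisfies, among other conditions, $\ka_m,\ \nu^r\ka_m,\ \nu^{r/2}\ka_m'\in L^2$.
Then $g_m(\nu)=\int_0^1\ka_m'(s\nu)\,ds$ is $C^1$, and
$|g_m|+|g_m'|\le2|\ka_m|+|\ka_m'|$ for $|\nu|\ge1$. Hence A2 holds, and in
addition $g_m\in H^1(\R)$. The relaxed hypothesis of \cite[Remark 2.3]{Dym}
also implies A2.
\end{rem}

\begin{rem}
In \cite{Dym}, A3 is printed as $|\Veff|\to\infty$, but it is at once used to
normalize $\Veff\ge0$, so the plus sign is meant. That sign is necessary. For a
single oscillator with $U(q)=cq^2/2$ and $c=\int\ka^2(1+\nu^2)^{-1}d\nu-1<K$,
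we have $\Veff\to-\infty$, and $q=e^t$, $\xi=\ka e^t/(1+\nu^2)$ is a solution
of finite energy.
\end{rem}

\subsection{Main results}

Let $\NN:=\{q:\nabla\Veff(q)=0\}$. The following statement is
\cite[Theorem 2.5]{Dym}, together with the existence and uniqueness of the
solution.

\begin{theo}\label{th:main}
Assume \emph{A1--A5}. Then the initial value problem for
\eqref{eq1}--\eqref{eq2} has a unique solution, defined for all $t\in\R$.
There are connected components $\NN_+,\NN_-$ of $\NN$ such that
\begin{equation}\label{main}
\dist\big(q(t),\NN_\pm\big)\to0\quad\text{as } t\to\pm\infty .
\end{equation}
Furthermore, $q\in C^{r+3}$ and
\begin{equation}\label{der}
q^{(l)}(t)\to0\quad\text{as } t\to\pm\infty,\qquad 1\le l\le r+3 .
\end{equation}
\end{theo}

If the points of $\NN$ are isolated, \eqref{main} says that $q(t)$ converges as
$t\to\pm\infty$. In that case \cite[Corollary 2.6]{Dym} gives the convergence of
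the sum $\sum_m\EE_m(t)$. The convergence of each term is proved there for one
oscillator with two thermostats, and conjectured for longer chains. It holds
for every network.

\begin{prop}\label{prop:energy}
Assume \emph{A1--A5}, that the points of $\NN$ are isolated, and that
$g_m\in H^1(\R)$. Then $\EE_m(t)$ has finite limits as $t\to\pm\infty$.
\end{prop}

By Remark~\ref{rem:A2}, the condition $g_m\in H^1(\R)$ is automatic in the
setting of \cite{Dym}.

\subsection{Outline of the proof of Theorem~\ref{th:main}}

We measure each thermostat from the equilibrium it would have if $q_m$ were
frozen. The thermostat is then driven by the velocity $\dot q_m$, and the
network obeys $\ddot q=-\nabla\Veff(q)+\thet(t)$, where $\thet_m$ is a linear
functional of the deviation from equilibrium. Conservation of energy keeps this
deviation bounded in $L^2$. The main lemma concludes that $\dot q_m\to0$ and
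that the deviation tends weakly to zero, so that $\thet\to0$.

Every limit $Q$ of time translates of $q$ therefore solves
$\ddot Q=-\nabla\Veff(Q)$ and is constant on $\La$. By A1 and A5 it is constant
everywhere, which gives \eqref{main}. Finally, \eqref{der} follows by
differentiating the equation.

\section{Preliminary results}\label{sec:prel}

\subsection{Change of variables}

For $m\in\La$ and $\nu\ne0$ put
\begin{equation}\label{a}
a_m(\nu,t):=e^{-i\nu t}\big(\dot\xi_m+i(\nu\xi_m-g_mq_m)\big).
\end{equation}
By A2 and A4, $a_m(0)\in L^2$. Differentiating \eqref{a}, we see that
\eqref{eq2} becomes the first of the equations
\begin{equation}\label{sys}
\dot a_m=-ie^{-i\nu t}g_m\,\dot q_m,\qquad
\ddot q=-\nabla\Veff(q)+\thet .
\end{equation}
Since $\ka_m\xi_m=g_m^2q_m+\Im(e^{i\nu t}g_ma_m)$, equation \eqref{eq1} becomes
the second one, with
\[
\thet_m(t):=\Im\int e^{i\nu t}g_m(\nu)\,a_m(\nu,t)\,d\nu\quad(m\in\La),
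\qquad \thet_j:=0\quad(j\notin\La).
\]
Conversely, a solution of \eqref{sys} gives a solution of
\eqref{eq1}--\eqref{eq2} through $\nu\xi_m=g_mq_m+\Im(e^{i\nu t}a_m)$.

\begin{lem}\label{lem:ex}
Under \emph{A1--A4} the solution exists for all $t\in\R$ and is unique. The
functions $q,\dot q,\ddot q$ and $\|a_m\|$ are bounded on $\R$.
\end{lem}

\begin{proof}
System \eqref{sys} is an ordinary differential equation for
$(q,\dot q,(a_m))$ in $\R^{2|\GG|}\times(L^2)^{\La}$. Its right-hand side is
continuous, and is bounded and Lipschitz on bounded sets, uniformly in $t$. So
there is a unique local solution, which continues as long as it stays bounded.
By \eqref{sys}, $\frac{d}{dt}\frac12\|a_m\|^2=-\dot q_m\thet_m$. Hence the
energy
\[
E=\frac12|\dot q|^2+\Veff(q)+\frac12\sum_{m\in\La}\|a_m\|^2
\]
is conserved. By A3 it bounds $q$, $\dot q$ and $\|a_m\|$, and then
\eqref{sys} bounds $\ddot q$.
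\end{proof}

\subsection{Main lemma}

Fix $m\in\La$ and write $x=q_m$, $g=g_m$, $a=a_m$. For $f\in L^2$ put
\[
J_m(f,t):=\int e^{i\nu t}f(\nu)\,a(\nu,t)\,d\nu ,
\]
so that $\thet_m(t)=\Im J_m(g,t)$. We also write
$\check\psi(t):=\int e^{i\nu t}\psi(\nu)\,d\nu$.

\begin{lem}\label{lem:main}
Under \emph{A1--A4}, as $|t|\to\infty$,
\begin{enumerate}
\item $\dot x(t)\to0$;
\item $J_m(f,t)\to0$ for every $f\in L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty(\R\setminus\{0\})$. Then $\check\psi$ is a Schwartz
function, and $\psi/g\in L^2$ by A2. By \eqref{sys},
$a(T)-a(S)=-ig\int_S^Te^{-i\nu s}\dot x(s)\,ds$. Multiplying by
$ie^{i\nu t}\psi/g$ and integrating in $\nu$, we get, for all real $S,T,t$,
\begin{equation}\label{key}
\int_S^T\check\psi(t-s)\,\dot x(s)\,ds
=i\int e^{i\nu t}\,\frac{\psi}{g}\,\big(a(T)-a(S)\big)\,d\nu .
\end{equation}

\emph{Item 1.} Since $a$ is bounded in $L^2$, there are $T_n\to\infty$ such that
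$a(T_n)-a(-T_n)$ converges weakly to some $b\in L^2$. Take $[S,T]=[-T_n,T_n]$ in
\eqref{key} and let $n\to\infty$. As $\psi b/g\in L^1$, the Riemann--Lebesgue
lemma gives
\begin{equation}\label{conv}
(\check\psi*\dot x)(t)=i\int e^{i\nu t}\,\frac{\psi b}{g}\,d\nu\ \to\ 0
\quad\text{as } |t|\to\infty .
\end{equation}
It remains to approximate $\dot x$ uniformly by such convolutions. Let
$\chi\in C_c^\infty(\R)$ equal $1/2\pi$ near zero, and put $\rho=\check\chi$, so
that $\int\rho=1$. For $\eps>0$ the function
$\psi(\nu)=\chi(\eps\nu)-\chi(\nu/\eps)$ belongs to
$C_c^\infty(\R\setminus\{0\})$, and
\[
(\check\psi*\dot x)(t)=\int\rho(s)\,\dot x(t-\eps s)\,ds
-\int\rho(s)\,\dot x(t-s/\eps)\,ds .
\]
The first integral differs from $\dot x(t)$ by at most
$\eps\sup|\ddot x|\int|s\rho(s)|\,ds$. Integration by parts turns the second
into $\eps\int\rho'(s)\,x(t-s/\eps)\,ds$. Since $x$ and $\ddot x$ are bounded,
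$\sup|\dot x-\check\psi*\dot x|\le C\eps$ with $C$ independent of $\eps$.
Together with \eqref{conv}, this gives $\dot x(t)\to0$.

\emph{Item 2.} Now take $S=0$ and $T=t$ in \eqref{key}, with arbitrary
$\psi\in C_c^\infty(\R\setminus\{0\})$:
\[
J_m(\psi/g,t)=\int e^{i\nu t}\,\frac{\psi}{g}\,a(0)\,d\nu
-i\int_0^t\check\psi(s)\,\dot x(t-s)\,ds .
\]
The first term tends to zero by the Riemann--Lebesgue lemma, and the second by
item~1 and dominated convergence. The functions $\psi/g$ form a dense subspace
of $L^2$. Indeed, if $h\in L^2$ is orthogonal to all of them, then
$h/g\in L^1_{\mathrm{loc}}(\R\setminus\{0\})$ annihilates every test function,
so $h=0$. Since $|J_m(f,t)|\le\|f\|\sup_t\|a(t)\|$, the claim extends to all
$f\in L^2$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Existence and uniqueness were shown in Lemma~\ref{lem:ex}. By
Lemma~\ref{lem:main},
\begin{equation}\label{decay}
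\thet(t)\to0\quad\text{and}\quad\dot q_m(t)\to0\ \ (m\in\La)
\qquad\text{as } |t|\to\infty .
\end{equation}

\emph{Step 1.} Let $|t_n|\to\infty$. Since $q,\dot q,\ddot q$ are bounded, the
Arzel\`a--Ascoli theorem gives a subsequence along which $q(t_n+\cdot)$
converges in $C^1$ on compact intervals to some $Q$. By \eqref{sys} and
\eqref{decay}, $\ddot Q=-\nabla\Veff(Q)$, and $Q_m$ is constant for $m\in\La_0$.

Suppose that $Q_j$ is constant for all $j\in\La_s$, and let $v$ be the only
neighbour of $k\in\La_s$ outside $\La_s$. In the equation
\[
0=\ddot Q_k=-U_k'(Q_k)+\delta_{k\La}K_kQ_k+\sum_{i\sim k}V_{ik}'(Q_i-Q_k)
\]
all terms other than $V_{vk}'(Q_v-Q_k)$ are constant, so this one is constant
too. Thus $V'_{vk}$ is constant on the range of $Q_v-Q_k$. That range is an
interval, and by A1 it is a single point. Hence $Q_j$ is constant for all
$j\in\La_{s+1}$. By induction and A5, $Q$ is constant, and so $Q(0)\in\NN$.

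\emph{Step 2.} By Step 1, every limit point of the bounded function
$(q,\dot q)(t)$ as $|t|\to\infty$ lies in $\NN\times\{0\}$. Hence
$\dot q(t)\to0$, and then $\ddot q(t)\to0$ by \eqref{sys} and \eqref{decay}. As
$t\to\pm\infty$, the point $q(t)$ approaches its limit set
\[
\bigcap_{T>0}\overline{\{q(t):\pm t\ge T\}}\subset\NN .
\]
This set is a nested intersection of nonempty compact connected sets, so it is
nonempty and connected. It therefore lies in one component $\NN_\pm$ of $\NN$,
which proves \eqref{main}.

\emph{Step 3.} If $f,\nu f\in L^2$, then by \eqref{sys}
\[
\frac{d}{dt}J_m(f,t)=J_m(i\nu f,t)-i\dot q_m(t)\int fg_m\,d\nu .
\]
Let $1\le l\le r+1$, and suppose that $q\in C^{l+1}$ and that
$\dot q,\dots,q^{(l+1)}$ tend to zero. For $l=1$ this is Step 2. By A2 we have
$g_m,\nu g_m,\dots,\nu^lg_m\in L^2$, so we may apply the last formula $l$ times.
It shows that $\thet_m\in C^l$, and that $\thet_m^{(l)}$ equals
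$\Im J_m\big((i\nu)^lg_m,t\big)$ plus a linear combination of
$\dot q_m,\dots,q_m^{(l)}$ with constant coefficients. By
Lemma~\ref{lem:main}, $\thet^{(l)}\to0$.

Also $\frac{d^l}{dt^l}\nabla\Veff(q)\to0$, since by the chain rule each of its
terms is a bounded function times one of the components of
$\dot q,\dots,q^{(l)}$. Now \eqref{sys} gives $q\in C^{l+2}$ and
$q^{(l+2)}\to0$. Induction on $l$ proves \eqref{der}. \qed

\section{Energies of the thermostats}\label{sec:energy}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
By \eqref{a}, $\EE_m=\frac12\|a_m\|^2+q_m\thet_m+\frac12K_mq_m^2$. Here $q_m$
converges and $\thet_m\to0$, so it suffices to show that $a_m(t)$ converges in
$L^2$ as $t\to\pm\infty$.

Put $p=\dot q_m$ and $G=\check g_m$. Since $g_m\in H^1$, both $G$ and $sG(s)$
lie in $L^2$, and so $G\in L^1$. Let $\mI$ be the indicator function of $[S,T]$.
By \eqref{sys} and Plancherel's theorem,
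\[
\sqrt{2\pi}\,\|a_m(T)-a_m(S)\|=\|G*(\mI p)\| .
\]
The left-hand side is bounded, so $u:=G*p\in L^2$ by Fatou's lemma. Define
\[
e_S(y):=\int_{|s|\ge|y|}|G(s)\,p(S+y-s)|\,ds
\ \le\ \sup|p|\int_{|s|\ge|y|}|G(s)|\,ds .
\]
The majorant is square integrable in $y$, by Hardy's inequality
\cite[Theorem 328]{HLP}:
\[
\int_0^\infty\Big(\int_y^\infty h(s)\,ds\Big)^2dy
\le4\int_0^\infty s^2h(s)^2\,ds\qquad(h\ge0).
\]
Since $p(t)\to0$ as $|t|\to\infty$, dominated convergence gives first
$e_S(y)\to0$ for each $y$, and then $\|e_S\|\to0$, as $|S|\to\infty$.

If $\mI(t-s)\ne\mI(t)$, then $|s|\ge|t-S|$ or $|s|\ge|t-T|$. Therefore
\[
\big|G*(\mI p)(t)-\mI(t)u(t)\big|\le e_S(t-S)+e_T(t-T),
\]
and so
\[
\sqrt{2\pi}\,\|a_m(T)-a_m(S)\|\le\|\mI u\|+\|e_S\|+\|e_T\| .
\]
The right-hand side tends to zero when $S,T\to+\infty$ and when
$S,T\to-\infty$. The Cauchy criterion completes the proof.
\end{proof}

\begin{thebibliography}{99}

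\bibitem{CS} R. Chill, D. Seifert, \emph{Quantified versions of Ingham's
theorem}, Bull. London Math. Soc., \textbf{48} (2016), 519--532;
arXiv:1504.00385.

\bibitem{CEHRB} N. Cuneo, J.-P. Eckmann, M. Hairer, L. Rey-Bellet,
\emph{Non-equilibrium steady states for networks of oscillators},
arXiv:1712.09413.

\bibitem{Din} O.Yu. Dinariev, \emph{On dissipative phenomena of the interaction
of Hamiltonian systems}, Siberian Math. J., \textbf{44} (2003), 61--72.

\bibitem{Dym12} A.V. Dymov, \emph{Dissipative effects in a linear Lagrangian
system with infinitely many degrees of freedom}, Izv. Math., \textbf{76} (2012),
1116--1149.

\bibitem{Dym} A.V. Dymov, \emph{Asymptotic behaviour of a network of oscillators
coupled to thermostats of finite energy}, Russ. J. Math. Phys., \textbf{25}
(2018), 183--199; arXiv:1711.00778. Statement numbers refer to the arXiv
version.

\bibitem{EPRB} J.-P. Eckmann, C.-A. Pillet, L. Rey-Bellet,
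\emph{Non-equilibrium statistical mechanics of anharmonic chains coupled to two
heat baths at different temperatures}, Commun. Math. Phys., \textbf{201} (1999),
657--697.

\bibitem{HLP} G.H. Hardy, J.E. Littlewood, G. P\'olya, \emph{Inequalities},
2nd ed., Cambridge University Press (1952).

\bibitem{In} A.E. Ingham, \emph{On Wiener's method in Tauberian theorems},
Proc. London Math. Soc. (2), \textbf{38} (1935), 458--480.

\bibitem{KKS} A. Komech, E. Kopylova, H. Spohn, \emph{On global attractors and
radiation damping for nonrelativistic particle coupled to scalar field},
arXiv:1611.03272.

\bibitem{KSK} A. Komech, H. Spohn, M. Kunze, \emph{Long-time asymptotics for a
classical particle interacting with a scalar wave field}, Comm. Partial
Differential Equations, \textbf{22} (1997), 307--335.

\bibitem{Sau} S.M. Saulin, \emph{Dissipation effects in infinite-dimensional
Hamiltonian systems}, Theoret. and Math. Phys., \textbf{191} (2017), 537--557.

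\bibitem{St} O.J. Staffans, \emph{Tauberian theorems for a positive definite
form, with applications to a Volterra equation}, Trans. Amer. Math. Soc.,
\textbf{218} (1976), 239--259.

\bibitem{Tr} D. Treschev, \emph{Oscillator and thermostat}, Discrete Contin.
Dyn. Syst., \textbf{28} (2010), 1693--1712; arXiv:0912.1186.

\end{thebibliography}
\end{document}
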